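\documentclass[a4paper,12pt]{article}
\usepackage{amsthm,amsfonts,amsmath,amssymb}
\usepackage[english]{babel}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{conjecture}{Conjecture}
\newcommand{\Z}{\mathbb{Z}}

\title{Transversals in Multiary Quasigroups of Order 4:\\ a Short Self-Contained Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A transversal in an $n$-ary quasigroup of order 4 is a set of four words of its graph, no two of which agree in any position. Taranenko proved that the only such quasigroups without transversals are the isotopes of the iterated group $\Z_4$ of even arity. That proof rests on the theorem of Krotov and Potapov that every quasigroup of order 4 is reducible or semilinear, and both arguments need exhaustive checks in small arities.

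We give a short proof that uses neither these results nor a computer. The Krotov--Potapov theorem is obtained from a single extremal argument on edge colorings of a complete graph. The theorem on transversals then follows from elementary facts about sums in $\Z_4$. The bound of $8^{n-1}$ transversals for odd $n$ is proved on the way.
\end{abstract}

\section{Introduction}

Let $\Sigma$ be a set of $q$ symbols. A map $f:\Sigma^n\to\Sigma$ is an \textit{$n$-ary quasigroup of order $q$} if it is bijective in each argument when the other arguments are fixed. Its table of values is an \textit{$n$-dimensional latin hypercube}, which for $n=2$ is a latin square. A \textit{transversal} of $f$, or of the hypercube, consists of $q$ words $(f(x),x_1,\ldots,x_n)$ such that no two of them agree in any position.

Ryser's conjecture asks for a transversal in every latin square of odd order. Wanless extended it to higher dimensions.

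\begin{conjecture}[\cite{W}]
If the order or the dimension of a latin hypercube is odd, then it has a transversal.
\end{conjecture}

For orders 2 and 3 see~\cite{T16}, and for order 5 see~\cite{PPV}. Order 4 was settled by Taranenko~\cite{T}, who also showed that in even dimension the only exception is the table of the iterated group $\Z_4$. A later generalization to polystochastic matrices~\cite{PPTV} uses this theorem as an ingredient.

The proof in~\cite{T} has three parts. The first is the theorem of Krotov and Potapov~\cite{KP} that a quasigroup of order 4 is reducible or semilinear. It is proved by exhaustion for small arities and by four separate cases for the rest, two of which are taken from~\cite{Kred,PK}. The second part is a study of Boolean functions on certain quadruples of vectors. The third describes the quasigroups whose level sets are all $\Z_4$-linear; it is checked against a census for $n\le5$ and extended by another result of~\cite{KP}.

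The aim of this paper is a short proof of Taranenko's theorem from first principles. The statements are known, and the contribution is the argument. The first part is replaced by Proposition~\ref{disconnected}, which looks at a largest one-colored complete bipartite graph. The second is reduced to the remark that a function with constant derivatives is affine. The third is avoided by a pigeonhole argument in $\Z_4$ (Lemma~\ref{sumset}).

Several ideas are borrowed, although everything is proved here. Lemma~\ref{components} and the commuting involutions in its proof are due to Krotov~\cite{Kdec}. The coloring of pairs of arguments and the patterns in Lemma~\ref{rules}(1),(3) appear in~\cite[Section~4]{KP}, under the assumption that all retracts of arity 3 and 4 are reducible. We drop this assumption and follow the coloring from point to point. Colorings with no three-colored triangle go back to Gallai~\cite{G}. The use of Lemma~\ref{glue} in an induction, and the transversals built in Lemma~\ref{semi}, come from~\cite{T16,T}. Lemma~\ref{zero} is a small case of a theorem of Hall~\cite{H}.

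\section{Definitions and preliminary results}

From now on $|\Sigma|=4$. A \textit{line} in $\Sigma^d$ is obtained by letting one coordinate vary and fixing the others, and a \textit{plane} by letting two coordinates vary. Two words are \textit{adjacent} if they differ in exactly one position; connectedness of subsets of $\Sigma^d$ refers to this relation. A \textit{diagonal} is a set of four words that pairwise differ in every position.

A \textit{code} of length $d\ge2$ is a subset of $\Sigma^d$ meeting every line exactly once. The codes of length $n+1$ are the graphs of the $n$-ary quasigroups, and we apply the same terms to a quasigroup and to its graph. The level sets of an $n$-ary quasigroup, $n\ge2$, are codes of length $n$. A transversal of a code $C$ is a diagonal contained in $C$, and $T(C)$ is the number of transversals. An \textit{isotopy} permutes the symbols in each position separately, so it preserves $T(C)$.

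A code is \textit{$\Z_4$-linear} if it is isotopic to the code $x_1+\ldots+x_d=0$ in $\Z_4^d$, the graph of the \textit{iterated group} $\Z_4$. A code is \textit{semilinear} if a sum $\ell_1(x_1)+\ldots+\ell_d(x_d)$ is constant on it, where each $\ell_i:\Sigma\to\Z_2$ takes both values twice. Reduction modulo 2 shows that $\Z_4$-linear codes are semilinear.

A quasigroup $f$ is \textit{reducible} if, after reordering the arguments, $f(v,w)=G(h(v),w)$, where $G$ and $h$ are quasigroups of arity at least 2. Solving for the first argument of $G$, we see that the graph of $f$ then has a splitting. Here a \textit{splitting} of a code is a description by an equation
$$g(x)=h(y),$$
where the \textit{sides} $x$ and $y$ partition the coordinates, and $g$ and $h$ are quasigroups of arity at least 2.

The next theorem is due to Krotov and Potapov. We prove it in Section~\ref{structure}.

\begin{theorem}\label{kp}
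Every quasigroup of order $4$ and arity $n\ge2$ is reducible or semilinear.
\end{theorem}

Two simple lemmas will produce transversals from a splitting.

\begin{lemma}\label{glue}
If a code $C$ has a splitting $g(x)=h(y)$, then
$$T(C)\ge T(g)T(h)\quad\mbox{and}\quad T(C)\ge24\sum_{a\in\Sigma}T(g^{-1}(a))\,T(h^{-1}(a)).$$
\end{lemma}

\begin{proof}
Given transversals of $g$ and $h$, join each word of the first to the word of the second with the same value. Given transversals of $g^{-1}(a)$ and $h^{-1}(a)$, join their words in any of 24 ways. In both constructions different choices give different transversals of $C$.
\end{proof}

\begin{lemma}\label{zero}
Let $u_1,\ldots,u_4\in\Z_4$ have sum $0$. Up to order, they are $a,a,a+b,a-b$ for some $a,b$. For every even $k\ge2$ they are the coordinate sums of the four words of a diagonal in $\Z_4^k$.
\end{lemma}

\begin{proof}
Four distinct elements of $\Z_4$ have sum 2. So two of the $u_j$ are equal, which gives the stated form. Let $\sigma$ be an ordering of $\Z_4$. If $b\ne0$, choose $\sigma$ to end with $0,b$, and let $\sigma'$ be $\sigma$ with these two entries exchanged. If $b=0$, put $\sigma'=\sigma$. Then $\sigma'+(a-\sigma)=(a,a,a+b,a-b)$. Use $\sigma'$ and $a-\sigma$ in the first two positions of the diagonal, and pairs $\sigma,-\sigma$ in the others.
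\end{proof}

\section{Main results}

We state the results for latin hypercubes and prove them in Section~\ref{general} in terms of quasigroups. They are Theorems 4 and 5 of~\cite{T}. The first one covers odd dimensions.

\begin{theorem}\label{oddlatin}
For odd $n$, every $n$-dimensional latin hypercube of order $4$ has at least $8^{n-1}$ transversals.
\end{theorem}

The second is the main theorem.

\begin{theorem}\label{mainlatin}
An $n$-dimensional latin hypercube of order $4$ has no transversals if and only if $n$ is even and the hypercube is isotopic to the table of the iterated group $\Z_4$.
\end{theorem}

\section{Structure of quasigroups of order 4}\label{structure}

In this section $\Sigma=\Z_2^2$ and $f$ is an $n$-ary quasigroup. For $s,t\in\Sigma$ put $[s,t]=s_1t_2+s_2t_1\in\Z_2$. This bilinear form equals 1 exactly when $s$ and $t$ are distinct and nonzero. Put $R_t(v)=v+[t,v]t$. Then $R_0$ is the identity, and the other three maps $R_t$ are the transpositions in the group $GL(\Sigma)\cong S_3$.

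All 24 permutations of $\Sigma$ are affine. So for a point $x\in\Sigma^n$ and a direction $i$ there is $M_i(x)\in GL(\Sigma)$, independent of $x_i$, with
$$f(x+ae_i)=f(x)+M_i(x)a,$$
where $ae_i$ has $a$ in position $i$ and zeros elsewhere. Let $x^{i,v}$ be the point of this line at which $f$ equals $f(x)+v$.

There are exactly four latin squares on $\Sigma$ with identity element 0, namely the tables of $\Z_2^2$ and of three cyclic groups. They are given by $u+v+[t,u][t,v]t$ with $t\in\Sigma$. Hence for $i\ne j$ there is a unique $t$ such that
$$f(x+ae_i+be_j)=f(x)+u+v+[t,u][t,v]t,\qquad u=M_i(x)a,\quad v=M_j(x)b.$$
The sums of $f$ over the corners of rectangles in this plane form the set $\{0,t\}$, so $t$ depends only on the plane. We call $t$ the \textit{color} of the plane and denote it by $c_{ij}(x)$. Thus every point $x$ colors the edges of the complete graph on $\{1,\ldots,n\}$. The formula above also gives
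\begin{equation}\label{move}
M_i(x^{j,v})=R_t^{[t,v]}M_i(x),\qquad t=c_{ij}(x).
\end{equation}

For $s\ne0$ let $f_s(x)=[s,f(x)]$. This function takes both values twice on each line, and the neighbors of $x$ in its level set are the points $x^{i,s}$. Inside a plane, either each level set of $f_s$ consists of two $2\times2$ blocks, or each is a cycle of length 8. Blocks occur exactly when all rectangle sums of $f_s$ vanish, that is, when the color of the plane lies in $\{0,s\}$. Let $\Gamma_s$ be the graph on $\{1,\ldots,n\}$ in which $ij$ is an edge if $c_{ij}(x)\notin\{0,s\}$ for some $x$.

\begin{lemma}\label{components}
\begin{enumerate}
\item If $\Gamma_s$ is connected, then both level sets of $f_s$ are connected.
\item If $v$ is the set of arguments in one component of $\Gamma_s$ and $w$ is the set of the other arguments, then $f(v,w)=G(h(v),w)$ for some quasigroups $G$ and $h$.
\end{enumerate}
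\end{lemma}

\begin{proof}
1. Call the connected components of the two level sets \textit{classes}. Let $x$ lie in a class $D$. On the line of direction $i$ through $x$, the two points with the other value of $f_s$ lie in one class $\rho_i(D)$. It does not depend on $x\in D$: for two adjacent points of $D$ this is seen inside a plane, both for blocks and for cycles. Clearly $\rho_i$ is an involution.

Consider the plane of directions $i,j$ through $x$. In the case of blocks, both $\rho_i\rho_j(D)$ and $\rho_j\rho_i(D)$ contain the block opposite to that of $x$. In the case of cycles, both equal $D$. So the $\rho_i$ generate an abelian group. It is transitive on the classes, because a step along a line of direction $i$ either keeps the class or applies $\rho_i$.

If $ij$ is an edge of $\Gamma_s$, then $\rho_i\rho_j$ fixes some class, and by commutativity and transitivity it fixes all of them. So for connected $\Gamma_s$ all the $\rho_i$ coincide, and there are only two classes.

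2. Rectangle sums of $f_s$ vanish in every plane with one direction from $v$ and one from $w$. Hence $f_s(v,w)=\alpha(v)+\beta(w)$. The edges inside the component are determined by the rectangle sums of $\alpha$, so clause 1 applies to $f(\cdot,w)$ and shows that both level sets of $\alpha$ are connected. On each of them $f(\cdot,w)$ takes two values, which differ at adjacent points. A connected graph has at most one bipartition, so the partition into level sets of $f(\cdot,w)$ is the same for all $w$. Take $h=f(\cdot,0)$.
\end{proof}

The next lemma describes the colors in dimension three. Its proof is in the Appendix.

\begin{lemma}\label{ternary}
If $n=3$, then for some $t\ne0$ one of the following holds.
\begin{description}
\item[(A)] All colors lie in $\{0,t\}$.
\item[(B)] For some ordering $i,j,k$ of the directions and for all $x$ and $v$,
$$c_{ik}(x)=c_{jk}(x)=t,\quad c_{ij}(x)\notin\{0,t\},\quad c_{ij}(x^{k,v})=c_{ij}(x)+[t,v]t.$$
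\end{description}
\end{lemma}

For arbitrary $n$ we apply it to three directions, fixing the other coordinates.

\begin{lemma}\label{rules}
Let $i,j,k,m$ be distinct directions and let $s,t$ be distinct nonzero colors. At every point $x$ the following hold.
\begin{enumerate}
\item The colors $c_{ij},c_{ik},c_{jk}$ are not all distinct.
\item If $c_{ij}=t$ and $c_{ik}\in\{0,t\}$, then $c_{ij}(x^{k,t})=t$.
\item It is impossible that $c_{ij}=c_{jm}=c_{mk}=t$ and $c_{ik}=c_{jk}=c_{im}=s$.
\end{enumerate}
\end{lemma}

\begin{proof}
1. This is true in both cases (A) and (B).

2. In case (B) the hypothesis makes $c_{ij}$ one of the two constant colors. In case (A) the nonzero color is $t$, so by~(\ref{move}) the vector $M_k^{-1}t$ is constant. Then $y\mapsto y^{k,t}$ is a translation that adds $t$ to $f$, and it preserves colors.

3. The triples $\{i,j,k\}$, $\{j,m,k\}$ and $\{i,m,k\}$ would all be of type (B). At the point $x^{k,t}$ they would give $c_{ij}=t+s$, $c_{jm}=t$ and $c_{im}=s$, contrary to clause 1.
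\end{proof}

We come to the main step.

\begin{proposition}\label{disconnected}
If $n\ge2$, then $\Gamma_t$ is disconnected for some $t\ne0$.
\end{proposition}

\begin{proof}
We may assume that some color is nonzero. Choose a color $t\ne0$, a point $x$, and disjoint nonempty sets $X,Y$ of directions such that
\begin{equation}\label{biclique}
c_{ij}(x)=t\quad\mbox{for all } i\in X,\ j\in Y,
\end{equation}
with $|X|+|Y|$ as large as possible over all these choices. Keep $t,X,Y$ fixed and call a point \textit{good} if it satisfies~(\ref{biclique}).

\textit{Claim. At a good point, every edge leaving $X$ and every edge leaving $Y$ has color $0$ or $t$.}

By symmetry, suppose that $c_{ik}=s\notin\{0,t\}$ with $i\in X$ and $k\notin X$. Then $k\notin Y$. By Lemma~\ref{rules}(1), all edges from $k$ to $Y$ have color $s$ or $t$. One of them has color $s$, since otherwise $k$ could be added to $X$. By Lemma~\ref{rules}(1) again, all edges from $k$ to $X$ have color $s$ or $t$. So $X\cup Y=A\cup B$, where $k$ is joined to $A$ in color $s$ and to $B$ in color $t$, and $A$ meets both $X$ and $Y$. The set $B$ is nonempty, or else $(A,\{k\})$ would be a larger pair, of color $s$.

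Let $p\in A$ and $m\in B$. We show that $c_{pm}=t$. This is clear unless both lie in $X$ or both lie in $Y$. In that case take $j\in A$ from the other of these two sets. Then $c_{pj}=c_{jm}=c_{mk}=t$ and $c_{pk}=c_{jk}=s$. Lemma~\ref{rules}(1) gives $c_{pm}\in\{s,t\}$, and Lemma~\ref{rules}(3) excludes $s$. Thus $(A\cup\{k\},B)$ is a larger pair of color $t$. This contradiction proves the claim.

Next, if $x$ is good, then so is every $x^{k,t}$. Indeed, let $i\in X$ and $j\in Y$. If $k\in\{i,j\}$, the plane of directions $i,j$ does not change. Otherwise $c_{ik}$ or $c_{jk}$ lies in $\{0,t\}$ by the claim, and Lemma~\ref{rules}(2) applies.

Suppose that $\Gamma_t$ is connected. By Lemma~\ref{components}(1), a whole level set of $f_t$ is then good. This set meets every plane, so by the claim no edge of $\Gamma_t$ leaves $X$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{kp}]
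Let $\Gamma_t$ be disconnected. If it has an edge, then $f$ is reducible by Lemma~\ref{components}(2). If it has none, then all rectangle sums of $f_t$ vanish. So $[t,f(x)]=\ell_1(x_1)+\ldots+\ell_n(x_n)$, where each $\ell_i$ takes both values twice, and $f$ is semilinear.
\end{proof}

\section{Transversals in semilinear quasigroups}

In this section and the next $\Sigma=\Z_4$. An isotopy brings a semilinear code $C$ of length $d$ to \textit{standard form}, in which every codeword has an even sum. Let $\overline x\in\Z_2^d$ be the reduction of $x$ modulo 2, and let $E\subset\Z_2^d$ be the space of vectors of even weight.

For $z\in E$ the words with $\overline x=z$ form a Boolean cube, and each edge of this cube contains exactly one codeword. Hence the codewords in the cube are either all its words with sum 0 or all its words with sum 2. So for some function $\mu:E\to\Z_2$,
$$C=\{x:\ \overline x\in E,\ x_1+\ldots+x_d=2\mu(\overline x)\}.$$

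\begin{lemma}\label{semi}
Let $C$ be a semilinear code of length $d$ in standard form.
\begin{enumerate}
\item If $d$ is even, then $T(C)\ge8^{d-2}$.
\item If $d$ is odd and $T(C)=0$, then $C$ is given by an equation $\pm x_1\pm\ldots\pm x_d={\rm const}$. In particular, $C$ is $\Z_4$-linear.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $\mathbf 1=(1,\ldots,1)$ and $\mathbf 2=(2,\ldots,2)$.

1. Choose $x\in C$ in $4^{d-1}$ ways and then $y\in C$ with $\overline y=\overline x+\mathbf 1$ in $2^{d-1}$ ways. Since $d$ is even, $\{x,x+\mathbf 2,y,y+\mathbf 2\}$ is a transversal. Each such transversal arises from 8 pairs $(x,y)$.

2. Let $z\in E$ and $i\ne j$. With unit vectors $e_i\in\Z_2^d$, put $a=\mathbf 1+e_i$, $b=e_i+e_j$ and
$$z^1=z,\quad z^2=z+b,\quad z^3=z+a,\quad z^4=z+a+b.$$
These vectors lie in $E$ and have two zeros and two ones in each position. So they are the reductions of the words $x^1,\ldots,x^4$ of some diagonal. For $r=1,2,3$ the vectors $z^r$ and $z^4$ agree in some position, namely in $j$, in $i$ and in any third position, respectively. Exchanging the entries of $x^r$ and $x^4$ there adds 2 to the sums of both words. In this way we can arrange that $x^1,x^2,x^3\in C$.

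Then $x^4\notin C$, so its sum is $2\mu(z^4)+2$. The sum of all entries of the diagonal is $2d=2$ in $\Z_4$. Therefore
$$\mu(z)+\mu(z+b)+\mu(z+a)+\mu(z+a+b)=0.$$
For fixed $i$ the vectors $b$ span $E$, so $\mu(z+a)+\mu(z)$ does not depend on $z$. As $i$ varies, the vectors $a$ also span $E$, so $\mu$ is affine. If $\mu(z)=m_0+\sum m_iz_i$, then $C$ is given by $\sum(1-2m_i)x_i=2m_0$.
\end{proof}

\begin{corollary}\label{levels}
Let $g$ be a quasigroup of odd arity $m\ge3$ whose level sets have no transversals. Then $g$ is reducible.
\end{corollary}

\begin{proof}
By Theorem~\ref{kp} we may assume that $g$ is semilinear and, after an isotopy, that $g(x)\equiv x_1+\ldots+x_m\pmod 2$. By Lemma~\ref{semi}(2), the set $g^{-1}(0)$ is a level set of a form $\sum\varepsilon_ix_i$ with $\varepsilon_i=\pm1$. Then so is $g^{-1}(2)$, its complement among the words with even sum. Shifting $x_1$ by 1, we find in the same way that $g^{-1}(1)$ and $g^{-1}(3)$ are level sets of one form $\sum\delta_ix_i$ with $\delta_i=\pm1$.

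Since $m\ge3$, there are $i\ne j$ with $\varepsilon_i\delta_i=\varepsilon_j\delta_j$. Then $\delta_ix_i+\delta_jx_j=\pm(\varepsilon_ix_i+\varepsilon_jx_j)$, so $g$ depends on $x_i$ and $x_j$ only through $\varepsilon_ix_i+\varepsilon_jx_j$.
\end{proof}

\section{Transversals in arbitrary quasigroups of order 4}\label{general}

We begin with odd arity, which gives Theorem~\ref{oddlatin}.

\begin{theorem}\label{odd}
If $f$ is a quasigroup of order $4$ and odd arity $n$, then $T(f)\ge8^{n-1}$.
\end{theorem}

\begin{proof}
We use induction on $n$; for $n=1$ the graph itself is a transversal. Lemma~\ref{semi}(1) covers semilinear $f$. Otherwise, by Theorem~\ref{kp}, the graph has a splitting with sides of sizes $p$ and $r$, where $p+r=n+1$. If both are odd, Lemma~\ref{glue} gives $T(f)\ge8^{p-1}8^{r-1}=8^{n-1}$. If both are even, it gives $T(f)\ge96\cdot8^{p-2}8^{r-2}>8^{n-1}$.
\end{proof}

For even arity we need one more fact about $\Z_4$, proved in the Appendix.

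\begin{lemma}\label{sumset}
Let $\pi_1,\ldots,\pi_4$ be permutations of $\Z_4$ such that $\pi_1(2)-\pi_1(0)$ and $\pi_2(2)-\pi_2(0)$ are odd. Then there are $u_1,\ldots,u_4\in\Z_4$ with $\sum u_j=0$ and $\sum\pi_j(u_j)=0$.
\end{lemma}

We can now prove the quasigroup form of Theorem~\ref{mainlatin}.

\begin{theorem}\label{main}
An $n$-ary quasigroup of order $4$ has no transversals if and only if $n$ is even and the quasigroup is $\Z_4$-linear.
\end{theorem}

\begin{proof}
For even $n$ the entries of a diagonal in $\Z_4^{n+1}$ add up to 2, so a $\Z_4$-linear quasigroup has no transversals.

Conversely, let $C$ be a code of length $n+1$ with no transversals. By Theorem~\ref{odd}, $n$ is even. We use induction on $n$. By Lemma~\ref{semi}(2) it suffices to show that $C$ is semilinear, so by Theorem~\ref{kp} we may assume that $C$ has a splitting. For $n=2$ there are no splittings, which starts the induction.

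Every splitting of $C$ has one side of odd size and one of even size. The quasigroup on the odd side has a transversal by Theorem~\ref{odd}. By Lemma~\ref{glue} the quasigroup on the even side has none, so it is $\Z_4$-linear by induction. Choose a splitting whose odd side is as small as possible. After an isotopy it reads
$$g(x)=y_1+\ldots+y_k,\qquad k\mbox{ even}.$$
By Lemma~\ref{zero}, the values of $g$ on a diagonal never have sum 0. In particular, the level sets of $g$ have no transversals, and Corollary~\ref{levels} gives $g(v,w)=G(h(v),w)$, where $G$ and $h$ have arity at least 2.

The coordinates $v$ form one side of another splitting of $C$. By minimality their number $r$ is even, so $h$ is $\Z_4$-linear. After an isotopy of the coordinates $v$ and a relabeling of the first argument of $G$, the code $C$ is given by
$$G(v_1+\ldots+v_r,w)=y_1+\ldots+y_k.$$
Lemma~\ref{zero}, applied to both sums, shows that
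\begin{equation}\label{never}
\sum_{j=1}^4G(u_j,w^j)\ne0\quad\mbox{whenever }\sum_{j=1}^4u_j=0\mbox{ and }\{w^1,\ldots,w^4\}\mbox{ is a diagonal.}
\end{equation}

Call $w$ \textit{bad} if $G(2,w)-G(0,w)$ is odd. These differences sum to 0 along every line, so a line through a bad point contains a second one. If a bad point $w^1$ exists, then by changing one coordinate at a time we reach a bad point $w^2$ that differs from it in every position. Complete them to a diagonal. Lemma~\ref{sumset} for $\pi_j=G(\cdot,w^j)$ now contradicts~(\ref{never}). So no point is bad, and since each $G(\cdot,w)$ is a permutation,
\begin{equation}\label{parity}
G(u,w)\equiv u+G(0,w)\pmod2.
\end{equation}

Finally, the shorter code $G(0,w)=y_1+\ldots+y_k$ has no transversals, by~(\ref{never}) with all $u_j=0$. By induction it is $\Z_4$-linear and hence semilinear, so some sum $\sum\ell_i(w_i)+\sum\ell'_j(y_j)$ is constant on it. Every pair $(y_1,y_2)$ occurs in a codeword and may be replaced there by $(y_1+1,y_2-1)$. Hence $\ell'_1(y+1)-\ell'_1(y)$ does not depend on $y$, and so $\ell'_1(y)\equiv y+{\rm const}\pmod2$. Taking $y_2=\ldots=y_k=0$, we get $G(0,w)\equiv\sum\ell_i(w_i)+{\rm const}\pmod2$.

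Together with~(\ref{parity}), this shows that $\sum v_i+\sum\ell_i(w_i)+\sum y_j$ is constant modulo 2 on $C$. Thus $C$ is semilinear.
\end{proof}

\section{Appendix}

\begin{proof}[\textbf{Proof of Lemma~\ref{ternary}}]
We first show that some $\Gamma_t$ has an isolated vertex. Regard $M_i$ as a $4\times4$ table indexed by the other two coordinates, and let $\varepsilon_i$ be the table of signs of these elements of $S_3$. By~(\ref{move}), on a line of direction $j$ in this table $M_i$ is constant if $c_{ij}=0$. Otherwise it takes two values $M$ and $R_{c_{ij}}M$ of opposite signs, twice each. So $M_i$ is constant on every connected component of a level set of $\varepsilon_i$.

Suppose that for some $i$ no level set of $\varepsilon_i$ is disconnected. Then $M_i$ has at most one value of each sign. Hence at most one nonzero color occurs on planes containing the direction $i$, and $i$ is isolated in some $\Gamma_t$.

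Otherwise every $\varepsilon_i$ has a disconnected level set. Each component of it meets every line in an even number of cells, so it occupies at least two rows and two columns. Different components share no row or column. Hence the level set consists of two $2\times2$ blocks, and in particular no color is 0.

By~(\ref{move}), the nonzero $a$ with $\varepsilon_2(x+ae_1)=\varepsilon_2(x)$ is $a=M_1(x)^{-1}c_{12}(x)$. Because of the block form of $\varepsilon_2$, this vector does not depend on $x_3$. Using~(\ref{move}) again, we obtain
$$c_{12}(x^{3,v})-c_{12}(x)=[c_{13},v][c_{13},c_{12}]c_{13}=[c_{23},v][c_{23},c_{12}]c_{23},$$
where the colors on the right are taken at $x$, and the last expression comes from exchanging the directions 1 and 2. If $c_{13}\ne c_{12}$, then a choice of $v$ with $[c_{13},v]=1$ gives $c_{23}=c_{13}$. Exchanging the directions 2 and 3 gives $c_{23}=c_{12}$ as well, a contradiction. By symmetry, the three colors agree at every point. Since $c_{ij}$ does not depend on $x_i$ or $x_j$, their common value is a constant $t$, and $\Gamma_t$ has no edges.

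So in every case some $\Gamma_t$ has an isolated vertex $k$. If it has no edges, then (A) holds. Otherwise its only edge is $ij$, and $f=G(h(x_i,x_j),x_k)$ by Lemma~\ref{components}(2). Rectangle sums show that both $c_{ik}$ and $c_{jk}$ equal the color of $G$, which is therefore 0 or $t$. They also show that $c_{ij}$ is the image of the color of $h$ under the linear part of $G(\cdot,x_k)$.

Now apply~(\ref{move}) to $G$. If $G$ has color 0, then $c_{ij}$ is constant, and (A) holds with this constant in place of $t$. If $G$ has color $t$, then $c_{ij}(x^{k,v})=R_t^{[t,v]}c_{ij}(x)$. As $c_{ij}$ lies outside $\{0,t\}$ at some point, it does so at all points, and (B) holds.
\end{proof}

\begin{proof}[\textbf{Proof of Lemma~\ref{sumset}}]
For $p\in\Z_4$ put
$$A_p=\{\pi_1(u)+\pi_3(p-u):u\in\Z_4\},\qquad B_p=\{\pi_2(u)+\pi_4(-p-u):u\in\Z_4\}.$$
It is enough to find $p$ with $|A_p|+|B_p|\ge5$, since then $A_p$ meets $-B_p$.

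The four numbers listed in $A_p$ have sum 0. By Lemma~\ref{zero}, either they all have the same parity or $|A_p|=3$. If the former holds for both $p$ and $p+1$, then the parity of $\pi_1(u+1)-\pi_1(u)$ is constant, and $\pi_1(2)-\pi_1(0)$ is even. So $|A_p|=3$ for at least two values of $p$.

If $|B_p|=|B_{p'}|=1$ with $p\ne p'$, then $\pi_2(u+b)-\pi_2(u)$ is a constant $\kappa$, where $b=p-p'$. For $b=\pm1$ we get $\pi_2(2)-\pi_2(0)=2\kappa$. For $b=2$ we get $\pi_2(2)-\pi_2(0)=\kappa$ and $2\kappa=0$. In both cases this difference is even, contrary to the hypothesis. So $|B_p|=1$ for at most one $p$, and some $p$ has $|A_p|=3$ and $|B_p|\ge2$.
\end{proof}

\end{document}
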